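\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\kk}{\mathfrak k}
\newcommand{\uu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\0}{{\bar 0}}
\newcommand{\1}{{\bar 1}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
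\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Left-symmetric Superalgebras on Simple Lie Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the existence and classification problems for left-symmetric superalgebras on finite-dimensional simple complex Lie superalgebras. There are three main results: (i) $\sll(m|n)$ with $m>n$ admits a left-symmetric superalgebra only if $m=n+1$, as conjectured by Dimitrov and Zhang, (ii) for $n\geq2$, the left-symmetric superalgebra on $\sll(n+1|n)$ is unique up to isomorphism, and (iii) a complete classification of the left-symmetric superalgebras on $W(n)$ for $n\geq3$. The only other simple Lie superalgebra with such a structure is $\sll(2|1)$, which was treated by Dimitrov and Zhang. The proofs combine semi-invariants of the even part with a study of small representations.
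\end{abstract}

\maketitle

\section{Introduction}

A \emph{left-symmetric superalgebra} (LSSA) is a superalgebra whose homogeneous elements satisfy
\[(x\cdot y)\cdot z-x\cdot(y\cdot z)=(-1)^{|x||y|}\big((y\cdot x)\cdot z-y\cdot(x\cdot z)\big).\]
Its supercommutator is a Lie superbracket. If the resulting Lie superalgebra is $\g$, one speaks of an LSSA \emph{on} $\g$. The problem of classifying the LSSAs on simple Lie superalgebras goes back to Xu, see the introduction of \cite{DZ}.

The even part of an LSSA is a left-symmetric algebra, and such algebras describe left-invariant affine structures on Lie groups. Helmstetter, \cite{He}, proved that there are none on perfect Lie algebras. Burde, \cite{Bu}, and Baues, \cite{Ba}, showed that for $\s$ simple, $\s\oplus\C$ admits one only if $\s$ is of type $A$. In Kac's list \cite{Kac}, the even part is perfect except for $\sll(m|n)$ with $m\ne n$, $\mathfrak{osp}(2|2n)$, and $W(n)$, and $\mathfrak{osp}(2|2)\cong W(2)\cong\sll(2|1)$. Hence only $\sll(m|n)$ with $m>n$ and $W(n)$ with $n\geq3$ can admit LSSAs. This reduction appears in Zhang's paper \cite{Zh}, along with the example $f\partial_i\cdot g\partial_j=f\partial_i(g)\partial_j$ on $W(n)$.

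The closest work to ours is that of Dimitrov and Zhang, \cite{DZ}. They classified the LSSAs on $\sll(2|1)$, excluded $\sll(m|1)$ for $m\geq3$, and constructed an LSSA on each $\sll(n+1|n)$. They conjectured that every LSSA on $\sll(m|n)$ has a unique right identity, and therefore that $m=n+1$ is necessary. The latter statement is still listed as a conjecture in \cite{Lo}. We prove both statements, and then solve the classification problem in all remaining cases.

\begin{thm}\label{thm1}
Let $m>n\geq1$. Every LSSA on $\sll(m|n)$ has a unique even right identity. There exists an LSSA on $\sll(m|n)$ if and only if $m=n+1$.
\end{thm}

\begin{thm}\label{thm2}
For $n\geq2$ there is exactly one LSSA on $\sll(n+1|n)$ up to isomorphism.
\end{thm}

Call a pair $(A,w)$ \emph{nonresonant} if the following hold:
\begin{itemize}
\item $A$ is an $n\times n$ matrix whose eigenvalues $\lambda_1,\dots,\lambda_n$ satisfy $\sum_{i\in I}\lambda_i\neq1$ for every $I\subseteq\{1,\dots,n\}$ with $|I|\geq2$;
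\item $w\in\C^n/(A-1)\C^n$, and $w=0$ if $n$ is even.
\end{itemize}

\begin{thm}\label{thm3}
Let $n\geq3$.
\begin{enumerate}
\item Up to isomorphism, the LSSAs on $W(n)$ are the $\DD_{A,w}$ with $(A,w)$ nonresonant and, for $n=3$ only, the $\EE_\lambda$ with $\lambda\in\C\setminus\{\frac23,3\}$.
\item $\DD_{A,w}\cong\DD_{A',w'}$ if and only if $(A',w')=(gAg^{-1},gw)$ for some $g\in GL_n$. There are no further isomorphisms among the LSSAs in (1).
\item The LSSAs in (1) without a right identity are exactly the $\DD_{A,w}$ with $w\neq0$.
\end{enumerate}
\end{thm}

\begin{rem}
The families $\DD_{A,w}$ and $\EE_\lambda$ are defined in Sections \ref{secD} and \ref{secE}. The example on $W(n)$ quoted above is $\DD_{0,0}$. The existence statements in Theorems \ref{thm1} and \ref{thm2} are \cite[Theorem 1.4]{DZ}.
\end{rem}

\begin{coro}
A finite-dimensional simple Lie superalgebra admits an LSSA if and only if it is isomorphic to $\sll(n+1|n)$ with $n\geq1$ or to $W(n)$ with $n\geq3$. All these LSSAs are listed in Theorems \ref{thm2} and \ref{thm3} and, for $\sll(2|1)$, in \cite[Theorem 1.2]{DZ}.
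\end{coro}

As in \cite{DZ}, we work with bijective 1-cocycles. The difference is that we do not need a classification of the left-symmetric algebras on the even part. A single lemma on semi-invariants restricts the underlying module sufficiently.

Section 2 contains this lemma and the facts we need about cocycles. In Section 3 we determine the relevant small $\sll(n+1|n)$-modules, and in Section 4 we prove Theorems \ref{thm1} and \ref{thm2}. Section 5 concerns $W(n)$-modules of dimension $n2^n$, and Section 6 contains the proof of Theorem \ref{thm3}.

\subsection*{Notation and conventions}
The ground field is $\C$. Modules are finite-dimensional and $\Z_2$-graded. Homomorphisms and cocycles are even, and $\Pi$ changes parity. The Schur functor of a partition $\mu$ is $\Sch_\mu$, and $e_{ij}$ is a matrix unit. Central elements of reductive subalgebras are not assumed to act semisimply, so eigenspaces and weight spaces are generalized ones.

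\section{Left-symmetric superalgebras and 1-cocycles}

\subsection{Bijective 1-cocycles}
A \emph{cocycle} of $\g$ with values in a module $V$ is an even linear map $q:\g\to V$ such that
\[q([x,y])=xq(y)-(-1)^{|x||y|}yq(x).\]
The \emph{evaluation maps} $\ev_a(x)=xa$, $a\in V_\0$, are cocycles, and $H^1(\g,V)$ denotes the space of cocycles modulo evaluation maps. A cocycle $q$ defines a module $\widetilde V=V\oplus\C v$ with $v$ even and $xv=q(x)$. The cocycles cohomologous to $q$ are the maps $q_u(x)=xu$ with $u\in v+V_\0$.

A bijective cocycle defines an LSSA by $x\cdot y=q^{-1}(xq(y))$, and every LSSA arises in this way. The pairs $(V,q)$ and $(V',q')$ define isomorphic LSSAs if and only if there are an automorphism $\theta$ of $\g$ and an even linear bijection $\varphi:V\to V'$ with $\varphi(xu)=\theta(x)\varphi(u)$ and $\varphi q=q'\theta$, see \cite[Proposition 2.4]{DZ}. An even element $e$ is a right identity if and only if $q=\ev_{q(e)}$.

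Let $G$ be the simply connected Lie group of $\g_\0$. The automorphisms $\Ad_g$, $g\in G$, are called \emph{inner}. The next lemma extends \cite[Lemma 2.5]{DZ}.

\begin{lem}\label{lemconj}
Cohomologous bijective cocycles define isomorphic LSSAs. If all automorphisms of $\g$ are inner, then $(V,q)$ and $(V',q')$ define isomorphic LSSAs if and only if some module isomorphism $V\to V'$ takes the class of $q$ to the class of $q'$.
\end{lem}

\begin{proof}
The group $G$ acts on $\widetilde V$, preserves $v+V_\0$, and satisfies $q_{gu}\Ad_g=gq_u$. The set of $u\in v+V_\0$ for which $q_u$ is bijective is Zariski open, hence connected. It is a union of open orbits, so it is a single orbit. This proves the first claim. If $(\theta,\varphi)$ is as above with $\theta=\Ad_g$, then $\varphi g^{-1}$ is a module isomorphism taking $q_{gv}$ to $q'$.
\end{proof}

\subsection{Semi-invariants}
Let $\kk$ be a Lie algebra and $p:\kk\to Y$ a cocycle. Put $p_y=p+\ev_y$ for $y\in Y$. A polynomial $f$ on $Y$ is a \emph{semi-invariant} if $df_y(p_y(x))=\chi(x)f(y)$ for some $\chi\in(\kk/[\kk,\kk])^*$. The following is a variant of a standard argument for prehomogeneous spaces, cf.\ \cite{SK}.

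\begin{lem}\label{lemsemi}
Assume that $\dim\kk/[\kk,\kk]=1$ and that some $p_y$ is bijective. If $f$ is a nonconstant semi-invariant, then $p_b$ is bijective whenever $f(b)\neq0$.
\end{lem}

\begin{proof}
Fix bases of $\kk$ and $Y$, and let $\Delta(y)=\det p_y$. By the cocycle identity, the derivative of $y\mapsto p_y$ in the direction $p_y(x)$ is $x\circ p_y-p_y\circ\ad x$. So $\Delta$ is a nonzero semi-invariant with character $\tr_Y-\tr\ad$. For generic $y$ the vectors $p_y(x)$ span $Y$. Hence the character of $f$ is nonzero, and $d\Delta/\Delta=c\,df/f$ for some $c\in\C$. Comparing poles, we see that every irreducible factor of $\Delta$ divides $f$.
\end{proof}

The next lemma is essentially known, see \cite[Section 3]{Ba}, \cite{BG}, and \cite[Section 4]{YZ}. We prove it in the form we need.

\begin{lem}\label{lemred}
Let $\s\neq0$ be semisimple and let $q:\s\oplus\C z\to Y$ be a bijective cocycle.
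\begin{enumerate}
\item $Y^\s=0$, and $q=\ev_a$ for a unique $a\in Y$.
\item If an $\s$-submodule $X\subseteq Y$ carries a nonconstant homogeneous $\s$-invariant $f$, then $X=Y$. Moreover, no nonzero element of $\s$ annihilates a point $b$ with $f(b)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Whitehead's lemma, $q|_\s=\ev_a$ for some $a\in\s Y$. The space $\s a$ has codimension one in $Y$, so $Y^\s\neq0$ would force $\s a=\s Y$. Then $y\mapsto\det(\ev_y:\s\to\s Y)$ would be a homogeneous invariant of positive degree on $\s Y$, nonzero at $a$, whose differential at $a$ is zero. This contradicts Euler's identity. So $Y^\s=0$. Since $q-\ev_a$ maps $z$ into $Y^\s$, it is zero.

(2) The invariant $\det(\ev_y:\s\oplus\C z\to Y)$ is homogeneous and nonzero at $a$. By Euler's identity $a\notin\s a$, so $\ev_a$ is also bijective for $\kk=\s\oplus\C\,\mathrm{id}_Y$. Extend $f$ to $Y$ by an $\s$-equivariant projection and apply Lemma \ref{lemsemi} to $\kk$ and $p=0$. If $b\in X$ and $f(b)\ne0$, then $\ev_b:\kk\to Y$ is bijective, and its image lies in $X$.
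\end{proof}

\section{Representations of $\sll(m|n)$}

\subsection{Definitions}
In Sections 3 and 4, $\g=\sll(m|n)$ with $m>n\geq1$. The standard module is $P=E\oplus F$, where $E=\C^m$ is even and $F=\C^n$ is odd. We have $\g=\g_{-1}\oplus\g_0\oplus\g_1$, where
\[\g_1=E\otimes F^*,\quad\g_{-1}=E^*\otimes F,\quad\g_0=\s\oplus\C z,\quad\s=\sll_m\oplus\sll_n,\quad z=\mathrm{diag}(nI_m,mI_n).\]
The negative supertranspose $-st$ is an automorphism. It interchanges $\g_1$ and $\g_{-1}$, and twisting by it takes simple modules to their duals.

We write weights as $(a|b)=\sum a_i\epsilon_i+\sum b_j\delta_j$, modulo multiples of $(1,\dots,1|-1,\dots,-1)$. A simple module $L$ with highest weight $\lambda=(a|b)$ is the direct sum of its layers $L^k=\g_{-1}^kL^0$, whose parities alternate. Here $L^0$ is the simple $\g_0$-module $L(\lambda)$ with highest weight $\lambda$. The following facts are standard.

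\begin{lem}\label{lemlayers}
\begin{enumerate}
\item If $\lambda-\epsilon_i+\delta_j$ is dominant and $a_i+b_j+(m-i)-(j-1)\neq0$, then $L(\lambda-\epsilon_i+\delta_j)$ occurs in $L^1$.
\item If $k\le m$ and $a_{m-i}+b_1+i\neq0$ for $0\leq i<k$, then $L(\lambda-\epsilon_m-\dots-\epsilon_{m-k+1}+k\delta_1)$ occurs in $L^k$.
\item If $k\le n$ and $a_m+b_{j+1}-j\neq0$ for $0\leq j<k$, then $L(\lambda-k\epsilon_m+\delta_1+\dots+\delta_k)$ occurs in $L^k$.
\end{enumerate}
\end{lem}

\begin{proof}
The module in (1) occurs in the layer $\g_{-1}\otimes L^0$ of the Kac module. If it vanishes in $L$, it is annihilated by $\g_1$. The Casimir element then gives $(\lambda+\rho,\epsilon_i-\delta_j)=0$, and this scalar is the one displayed in (1). For (2), apply the odd reflections in $\epsilon_m-\delta_1,\epsilon_{m-1}-\delta_1,\dots$ successively. For (3), use $\epsilon_m-\delta_1,\epsilon_m-\delta_2,\dots$. By hypothesis each reflection changes the highest weight, see \cite[Chapter 1]{CW}.
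\end{proof}

\subsection{Small simple modules of $\sll(n+1|n)$}
We use two consequences of Weyl's dimension formula for $\sll_r$.
\begin{enumerate}
\item[(D1)] A simple module with highest weight $\mu\neq0$ has dimension at least $r$. Adding the highest weight of $\C^r$ or $(\C^r)^*$ to $\mu$ gives a module of dimension at least $r(r+1)/2$.
\item[(D2)] For $r\geq3$, the nontrivial simple modules of dimension at most $2r$ are $\C^r$, $\wedge^2\C^4$, $\wedge^2\C^5$, $S^2\C^3$, and their duals.
\end{enumerate}

\begin{prop}\label{propsmall}
Let $m=n+1\geq3$, and let $L$ be a simple module with $\dim L_\0\le 2mn$ and $\dim L_\1\leq2mn$. Assume that no $\s$-submodule of $L_\0$ of dimension less than $2mn$ carries a nonconstant invariant. Then $L$ or $L^*$ is isomorphic to one of
\[\Pi\C,\quad P,\quad\Pi P,\quad\Pi{\wedge^2}P,\quad\Pi S^2P,\quad\Pi\g.\]
\end{prop}

\begin{proof}
The hypotheses are stable under duality. They exclude $\C$, $\g$, $\wedge^2P$, and $S^2P$, whose even parts contain $\C$, $\C z$, $S^2F$, and $S^2E$ respectively. So it suffices to identify $L$ up to parity and duality.

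Write $L^0=A\otimes B$ as an $\s$-module. Decompose $A\otimes E^*=A^+\oplus A'$ and $B\otimes F=B^+\oplus B'$, where $A^+$ and $B^+$ are the Cartan components.

\emph{Case I: $A$ and $B$ are nontrivial.} By (D1), $\dim(A^+\otimes B^+)\geq3mn$. Hence $a_m+b_1=0$ by Lemma \ref{lemlayers}(1). The scalar in that lemma is then nonzero for $i=m$, $j>1$ and for $i<m$, $j=1$. Therefore
\[L^1\supseteq(A^+\otimes B')\oplus(A'\otimes B^+),\]
and both summands are nonzero. If $B\not\cong F^*$, then $\dim B'\geq n$ and the first summand already has dimension at least $2mn$. So $B\cong F^*$. If $A\not\cong E$, then $\dim A'\geq m$ and
\[\dim L^1\geq m\Big(\frac{n+2}2+\frac{n(n+1)}2\Big)>2mn.\]
Thus $\lambda=\epsilon_1-\delta_n$, and $L$ is the adjoint module up to parity.

\emph{Case II: $A$ is nontrivial and $B$ is trivial.} Normalize $b=0$. Suppose that $a_m\neq0$. Then $A^+\otimes F\subseteq L^1$. By (D1) this forces $m=3$, $A\cong E^*$, and $L^1=S^2E^*\otimes F$. The absence of a second summand gives $a_2+1=0$, so $a=(-1,-1,-2)$. By Lemma \ref{lemlayers}(3), $L^2$ contains $S^3E^*$. Then $\dim(L^0\oplus L^2)\geq13>12$, a contradiction.

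So $a_m=0$, and $a$ is a partition with fewer than $m$ parts. If $|a|\leq2$, then $L$ is $P$, $\wedge^2P$, or $S^2P$ up to parity. Let $|a|\geq3$. The layer $L^1$ contains $\Sch_\mu E\otimes F$ for each $\mu$ obtained from $a$ by removing a box, so $\sum_\mu\dim\Sch_\mu E\leq2m$. Among these $\mu$, only $(1^{m-1})$ can have $\dim\Sch_\mu E\le m$. Hence there is just one $\mu$, and $a$ is a rectangle. By (D2), up to parity $L$ is one of the simple modules
\[S^3\C^{3|2},\quad\wedge^3\C^{4|3},\quad\wedge^3\C^{5|4},\quad\wedge^4\C^{5|4}.\]
Their dimensions are $25,56,120,280$, while $4mn$ equals $24,48,80,80$. This is a contradiction.

\emph{Case III: $A$ is trivial.} Normalize $a=0$, and suppose first that $b_1\notin\Z_{\leq0}$. By Lemma \ref{lemlayers}(2), $L^k\supseteq\wedge^kE^*\otimes B_k$ for $k\leq m$, where $B_k$ has highest weight $b+k\delta_1$. For $k=2$ this gives $mn\cdot n(n+1)/4\leq2mn$, so $n=2$. Then
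\[\dim B+3(\dim B+2)\leq\dim(L^0\oplus L^2)\leq12,\]
so $B$ is trivial and $L^0$ must be odd. Hence $L_\0\supseteq L^3\supseteq S^3F$. This is impossible, since the discriminant is an invariant of $S^3F$.

Now let $b_1\in\Z_{\leq0}$. If $b=0$, then $L$ is trivial. Otherwise put $k=-\sum b_j>0$. The subspace $(F^*)^{\otimes k}\subset(P^*)^{\otimes k}$ is annihilated by $\g_1$ and contains a highest weight vector of weight $\lambda$. So, up to parity, $L^*$ is a subquotient of $P^{\otimes k}$. Its highest weight $(a^*|b^*)$ thus has nonnegative integer entries, not all zero. If the $a_i^*$ are all equal, then $a_m^*+b_1^*>0$. Hence $L^*$ falls under one of the cases already treated.
\end{proof}

\section{LSSAs on $\sll(m|n)$}

Let $q:\g\to V$ be a bijective cocycle. Lemma \ref{lemred} applies to $Y=V_\0$. In particular $V_\0^\s=0$, and $q|_{\g_0}=\ev_a$ for a unique $a\in V_\0$.

\subsection{Right identities}

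\begin{prop}\label{propev}
We have $q=\ev_a$ on all of $\g$.
\end{prop}

\begin{proof}
Let $p=q-\ev_a$, and form $V\oplus\C v$ with $xv=p(x)$, so that $\g_0v=0$. Suppose that $p\neq0$. After twisting by $-st$ we may assume that $\g_1v\neq0$. Then $x\mapsto xv$ is injective on the simple $\g_0$-module $\g_1$.

The subspace $\g_{-1}\g_1v\subseteq V_\0$ is a quotient of $\g_{-1}\otimes\g_1=\End E\otimes\End F$. On each simple summand of the latter, $z$ acts by zero and there is a nonzero invariant quadratic form. If $\g_{-1}\g_1v\neq0$, Lemma \ref{lemred}(2) gives $zV_\0=0$, contrary to $za=q(z)\neq0$. So $\g_{-1}\g_1v=0$, and therefore
\begin{equation}\label{eqyxx}
yxx'v=[[y,x],x']v\qquad(x,x'\in\g_1,\ y\in\g_{-1}).
\end{equation}
Put $x_{ij}=e_{i,m+j}$ and $y=e_{m+1,1}$. Then $[y,x_{11}]=e_{11}+e_{m+1,m+1}$.

Let $n\geq2$. By \eqref{eqyxx}, $yx_{11}x_{12}v=x_{12}v\neq0$ and $yx_{11}x_{21}v=-x_{21}v\neq0$. So the map $\wedge^2\g_1\to V_\0$, $x\wedge x'\mapsto xx'v$, is nonzero on both simple summands of
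\[\wedge^2\g_1=(S^2E\otimes\wedge^2F^*)\oplus(\wedge^2E\otimes S^2F^*).\]
These summands are not isomorphic, so the map is injective. But
\[\binom{mn}2\geq m(2m-1)>2m(m-1)\geq m^2+n^2-1=\dim V_\0,\]
a contradiction.

Let $n=1$, and write $x_i=x_{i1}$. For $i\geq2$ the element $[y,x_i]=e_{i1}$ annihilates $v$ and commutes with $x_2,\dots,x_m$. Hence $yx_2\cdots x_kv=0$, and
\[yx_1x_2\cdots x_kv=-(k-1)x_2\cdots x_kv\qquad(k\geq2).\]
By induction, $\g_1^kv\cong\wedge^kE$ as an $\s$-module for $1\le k\le m$. If $m$ is even, then $\wedge^mE\subseteq V_\0^\s$, which is impossible. If $m\geq5$, then $\dim V_\1\geq m+\binom m3>2m$, which is also impossible.

It remains to treat $m=3$. Here $V_\1\supseteq E\oplus\C$ has dimension six, so $V_\1\cong E\oplus\C^{\oplus3}$ as an $\s$-module. The nine-dimensional module $V_\0$ contains $\wedge^2E\cong E^*$. By Lemma \ref{lemred}(2) it contains none of $\C$, $S^2E$, $S^2E^*$, and $E\oplus E^*$. So $V_\0\cong(E^*)^{\oplus3}$.

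If $p(\g_{-1})$ were nonzero, the argument above with $\g_1$ and $\g_{-1}$ interchanged would give $E\cong\wedge^2E^*\subseteq V_\0$. Thus $q=\ev_a$ on $\g_{-1}\cong E^*$. Since $E^*\otimes E^*=S^2E^*\oplus\wedge^2E^*$, the action $\g_{-1}\otimes V_\0\to V_\1$ has the form $y'\otimes u\mapsto y'\wedge\varphi(u)$ for some linear map $\varphi:V_\0\to E^*$. So $q(y')=y'\wedge\varphi(a)$ is not injective on $\g_{-1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{propev}, $e=q^{-1}(a)$ is the unique even right identity. We conclude as in \cite[Proposition 2.1]{DZ}. Right multiplication by $e$ is the difference of left multiplication by $e$ and $\ad e$. Both have supertrace zero because $[\g,\g]=\g$. Thus
\[0=\dim\g_\0-\dim\g_\1=(m-n)^2-1.\]
Conversely, \cite[Theorem 1.4]{DZ} provides an LSSA on $\sll(n+1|n)$.
\end{proof}

\begin{rem}
For $n=1$ and $m\geq3$, nonexistence is \cite[Theorem 1.1]{DZ}. We included this case because $m=3$ needs extra care. The element $z$ acts by $2$ on both $\g_{-1}$ and $\wedge^2E$, so Schur's lemma does not apply to the module $Q_3$ in the proof of \cite[Lemma 4.3]{DZ}. The last step of Proposition \ref{propev} covers this module.
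\end{rem}

\subsection{Uniqueness}
Let $m=n+1\geq3$ and $U=\Pi{\wedge^2}P$.

\begin{prop}\label{propUU}
After a twist by $-st$ if necessary, $V\cong U\oplus U$.
\end{prop}

\begin{proof}
Both $V_\0$ and $V_\1$ have dimension $2mn$. By Lemma \ref{lemred}(2), every composition factor of $V$ satisfies the hypotheses of Proposition \ref{propsmall}.

First, $V_\0$ is not of the form $X\oplus X^*$ with $X=E\otimes F$ or $X=E\otimes F^*$. Indeed, the natural pairing is then an invariant, and it is nonzero at a point annihilated by $e_{23}$. This excludes the factor $\Pi\g$.

The eigenvalues of $z$ on $V_\0$ therefore lie among $\pm n$, $\pm(n+1)$, $\pm(2n+1)$. We have $V_\1=\g_\1a$, and $\ad z=\mp1$ on $\g_{\pm1}$. Since $n\geq2$, zero is not an eigenvalue of $z$ on $V_\1$. This excludes the factor $\Pi\C$.

Up to duality, the remaining factors are $P$, $\Pi P$, $U$, and $\Pi S^2P$, of dimensions $m|n$, $n|m$, $mn|mn$, and $mn|(mn+1)$. Let $k,l,r,t$ be the numbers of factors of these four kinds. Then
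\[km+ln=(2-r-t)mn,\qquad k-l=t.\]
As $m$ and $n$ are coprime, $n$ divides $k$ and $m$ divides $l$. If $r+t=0$, then $(k,l)$ is $(2n,0)$, $(n,m)$, or $(0,2m)$. If $r+t=1$, then $(k,l)$ is $(n,0)$ or $(0,m)$. Each of these contradicts $k-l=t$. Hence $r+t=2$ and $k=l=t=0$. By the second paragraph, $U$ and $U^*$ do not both occur. After a twist, both factors are $U$.

Let $\lambda=\epsilon_1+\epsilon_2$ be the highest weight of $U$. Since $m\geq3$, neither of $\lambda\pm(\epsilon_m-\delta_1)$ is a weight of $U$. So $[e_{m,m+1},e_{m+1,m}]=e_{mm}+e_{m+1,m+1}$ annihilates the two-dimensional weight space $V_\lambda$. This element does not lie in $\s$, so the whole Cartan subalgebra acts on $V_\lambda$ by scalars. Each nonzero vector of $V_\lambda$ then generates a highest weight submodule whose $\lambda$-weight space is a line. This submodule is proper, hence isomorphic to $U$. Two independent vectors give $V\cong U\oplus U$.
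\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Propositions \ref{propev} and \ref{propUU}, every LSSA is isomorphic to one defined by a bijective evaluation map with values in $U\oplus U$. Any two of these are isomorphic by Lemma \ref{lemconj}, and one exists by \cite[Theorem 1.4]{DZ}.
\end{proof}

\section{Representations of $W(n)$}

\subsection{Definitions}
From now on $n\geq3$. Let $N$ have basis $\xi_1,\dots,\xi_n$, let $\Lambda=\bigoplus_k\Lambda^k$ be its exterior algebra, and put $\omega=\xi_1\cdots\xi_n$. Then
\[\g=W(n)=\mathrm{Der}\,\Lambda=\g_{-1}\oplus\dots\oplus\g_{n-1},\qquad\g_k=\Lambda^{k+1}\otimes N^*,\qquad\g_0=\gl(N).\]
The grading is given by $z=\sum\xi_i\partial_i$, and $\g$ is generated by $\g_{-1}$ and $\g_1$, with $\g_{k+1}=[\g_1,\g_k]$. We have $\g_\0=\g_0\oplus\uu$ with $\uu=\g_2\oplus\g_4\oplus\cdots$. The derived algebra $\sll_n\oplus\uu$ of $\g_\0$ has codimension one.

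The divergence $\dv(f\partial_i)=(-1)^{|f|}\partial_if$ is a cocycle $\g\to\Lambda$, equal to $-\tr$ on $\g_0$. It satisfies
\begin{equation}\label{eqdiv}
\dv(fD)=f\dv D+(-1)^{|f||D|}Df.
\end{equation}
Moreover, $Df+(\dv D)f$ has no component in $\Lambda^n$. The map $\dv:\g_k\to\Lambda^k$ is onto for $0\le k\leq n-1$, and bijective for $k=n-1$. For $0\leq k\leq n-2$ its kernel $\g_k^\circ$ is a simple $\sll_n$-module which is not an exterior power of $N$. In particular, $\g_{n-2}^\circ\cong S^2N^*$ over $\sll_n$.

The next lemma is well known.

\begin{lem}\label{lemaut}
Every automorphism $\theta$ of $\g$ is inner.
\end{lem}

\begin{proof}
The radical $\C z\oplus\uu$ of $\g_\0$ is $\theta$-stable, and $\ad\theta(z)$ is not nilpotent. After composing with an element of $\exp\ad\uu$, we may assume that $\theta(z)=cz$. The spectrum $\{-1,\dots,n-1\}$ of $\ad z$ forces $c=1$, so $\theta$ preserves the grading. After composing with an element of $GL(N)$, it fixes $\g_{-1}$ pointwise. The centralizer of $\g_{-1}$ is $\g_{-1}$, so $\theta$ fixes each $\g_k$ pointwise by induction.
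\end{proof}

\subsection{Simple modules}\label{secsimple}
For a simple $\g_0$-module $M$, let $T(M)\cong\Lambda\otimes M$ be the module coinduced from $\g_{\geq0}$. Its space of $\g_{-1}$-invariants is $M$. Adding multiplication by $\lambda\dv D$ to the action of each $D$ turns $T(M)$ into $T(M\otimes\det^{-\lambda})$. For example, $\g=T(N^*)$, and $\Omega^k=T(S^kN)$ is the module of differential $k$-forms. The de Rham complex $0\to\C\to\Omega^0\to\Omega^1\to\cdots$ is exact.

We use the classification of Bernstein and Leites, \cite{BL}, see also \cite{Se}. Up to parity, $T(M)$ is reducible exactly when it is $\Omega^k$ or $(\Omega^k)^*$ for some $k\geq0$. Up to parity, every simple module is a simple $T(M)$, or $\C$, or $d\Omega^k$, or $(d\Omega^k)^*$.

As a $\g_0$-module, $d\Omega^k=\bigoplus_{j=0}^{n-1}\Sch_{(k+1,1^j)}N$. Its dimension increases with $k$, and for $k=0,1,2$ it equals
\[2^n-1,\qquad(n-1)2^n+1,\qquad\Big(\binom n2+1\Big)2^n-1>n2^n.\]
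Put $J=d\Lambda$ and $R=\Omega^1/d\Lambda$, so that $R\cong d\Omega^1$ up to parity. The dual $R^*$ is the submodule of divergence-free vector fields in $T(N^*\otimes\det^{-1})$.

We say that a module is of \emph{exterior type} if it is a sum of exterior powers of $N$ as an $\sll_n$-module. The classification gives the following.

\begin{lem}\label{lemlist}
Let $V$ be a module of dimension $n2^n$ which is not of exterior type. Up to the parities of the composition factors, one of the following holds:
\begin{enumerate}
\item[(i)] $V=T(M)$, where $M$ is a twist of $N$ or $N^*$ by a character and $M\not\cong N$;
\item[(ii)] one composition factor of $V$ is $R$ or $R^*$, and the others are a single $J$, a single $J^*$, or trivial modules only.
\end{enumerate}
In case (i), $H^1(\g,V)=0$.
\end{lem}

\begin{proof}
Only the last claim needs proof. By Shapiro's lemma, $H^1(\g,T(M))=H^1(\g_{\geq0},M)$. As $H^1(\g_0,M)=0$, each class has a representative vanishing on $\g_0$. This representative factors through a $\g_0$-map $\g_1=N\oplus\g_1^\circ\to M$, which is zero because $M\not\cong N$ and $\dim\g_1^\circ>n$.
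\end{proof}

\subsection{Modules of exterior type}
Let $A\in\End\C^n$, and give $\Lambda\otimes\C^n$ the parity $|f\otimes u|=|f|+1$. Put $\beta(D)=D\omega$ for $D\in\g_{-1}$, and $\beta(D)=(\dv D)\omega$ for $D\in\g_{\geq0}$. For $D\in\g_k$ and $f\in\Lambda^j$ with $j<n$, define
\begin{equation}\label{eqVA}
\begin{aligned}
D(f\otimes u)&=\begin{cases}Df\otimes u+(\dv D)f\otimes Au&\text{if }j+k<n,\\(\dv D)f\otimes u&\text{if }j+k\geq n,\end{cases}\\
D(\omega\otimes u)&=\beta(D)\otimes(A-1)u.
\end{aligned}
\end{equation}
Suppose that $A-1$ is invertible. The map which is $1\otimes(A-1)$ on $\Lambda^n\otimes\C^n$ and the identity in lower degrees transforms \eqref{eqVA} into the representation $D\mapsto D\otimes1+\dv D\otimes A$. By continuity, \eqref{eqVA} is a representation for every $A$. We call it $V_A$. It is generated by $N\otimes\C^n$, on which $z$ acts by $1-nA$. Hence the isomorphisms $V_A\to V_{A'}$ are the maps $1\otimes g$ with $A'=gAg^{-1}$.

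For odd $n$ and $w\in\C^n$, put $p_w(D)=\beta(D)\otimes w$. If $A-1$ is invertible, $p_w$ is evaluation at $\omega\otimes(A-1)^{-1}w$. By continuity it is always a cocycle. For even $n$ we use only $p_0=0$.

\begin{lem}\label{lemH1}
If $n$ is even, then $H^1(\g,V_A)=0$. If $n$ is odd, then $w\mapsto p_w$ induces an isomorphism $\C^n/(A-1)\C^n\cong H^1(\g,V_A)$.
\end{lem}

\begin{proof}
Each class contains a cocycle $p$ which vanishes on $\sll_n$ and is therefore $\sll_n$-equivariant. Then $p(\g_1)$ lies in the even space $N\otimes\C^n$, so $p(\g_1)=0$. On $\g_{-1}$ we have $p(\partial)=\partial\omega\otimes w$ for some $w$. Since $\Lambda^{n-1}\otimes\C^n$ has parity $n$, we have $w=0$ if $n$ is even. As $\g_{\pm1}$ generate $\g$, it follows that $p=p_w$. Finally, if $p_w=\ev_b$, then $b$ is even and $\sll_n$-invariant. So $b=\omega\otimes u$ and $w=(A-1)u$, and conversely.
\end{proof}

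\begin{prop}\label{propext}
Let $V$ be a module of exterior type and of dimension $n2^n$, with no nonzero trivial quotient. Assume that $N$ has multiplicity at least $n$ in the $\sll_n$-module $V_\0$. Then $V\cong V_A$ for some $A$.
\end{prop}

\begin{proof}
Write $V=\bigoplus_{j=0}^{n-1}\Lambda^j\otimes M_j$ as an $\sll_n$-module. Put $M_n=M_0$, and identify $\omega\otimes u$ with $1\otimes u$. By Pieri's rule, $\partial\in\g_{-1}$ and $D\in\g_1$ act by
\begin{align*}
\partial(f\otimes u)&=\partial f\otimes d_ju&&(f\in\Lambda^j,\ 1\leq j\leq n),\\
D(f\otimes u)&=Df\otimes s_ju+(\dv D)f\otimes t_ju&&(f\in\Lambda^j,\ 0\leq j\leq n-1).
\end{align*}
Here $d_j:M_j\to M_{j-1}$ and $s_j,t_j:M_j\to M_{j+1}$ are linear maps, and $s_0=s_{n-1}=0$. For $1\leq j\leq n-1$, write the action of $z$ on $M_j$ as $j-nA_j$. Then $X\in\g_0$ acts on $\Lambda^j\otimes M_j$ by $X\otimes1+\dv X\otimes A_j$. With $\phi=\dv D$, the relation $\partial D+D\partial=[\partial,D]$ on $\Lambda^j\otimes M_j$ reads
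\begin{multline}\label{eqrel}
\partial(Df)\otimes d_{j+1}s_j+D(\partial f)\otimes s_{j-1}d_j+\partial(\phi f)\otimes d_{j+1}t_j+\phi\,\partial f\otimes t_{j-1}d_j\\
=\big(\partial(Df)+D(\partial f)\big)\otimes1+(\partial\phi)f\otimes A_j.
\end{multline}

Take $\partial=\partial_1$ and $D=\xi_1\xi_2\partial_3$, and let $g$ be a monomial in $\xi_4,\dots,\xi_n$. The choice $f=\xi_3g$ gives $d_{j+1}s_j=1$ for $1\leq j\leq n-2$. The choice $f=\xi_1\xi_3g$ gives $s_{j-1}d_j=1$ for $2\leq j\leq n-1$. So we may identify $M_1,\dots,M_{n-1}$ with one space $M$ in such a way that these $d_j$ and $s_j$ are the identity.

Since $Df=-\phi f$ for $j=n-1$, relation \eqref{eqrel} becomes
\[\partial(\phi f)\otimes(d_{j+1}t_j+\delta_{j,n-1})+\phi\,\partial f\otimes t_{j-1}d_j=(\partial\phi)f\otimes A_j.\]
Take $\partial=\partial_1$ and $\phi=\xi_1$, and let $f$ be a monomial with or without the factor $\xi_1$. We find that all the $A_j$ equal one operator $A$, and that
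\[t_1=\dots=t_{n-2}=A,\qquad t_0d_1=A,\qquad d_nt_{n-1}=A-1.\]
The relation $\partial_1^2=0$ on $N\otimes M$ gives $d_nd_1=0$. The relation $(\xi_1\xi_2\partial_2)^2=0$ on $\Lambda^{n-1}\otimes M$ gives $t_0t_{n-1}=0$.

It follows that $(t_0-d_n)(d_1+t_{n-1})=1$, so $\dim M_0\geq\dim M$. Thus $n2^n\geq(2^n-1)\dim M$, which forces $\dim M\leq n$. By hypothesis, $M_1$ is then even of dimension $n$. Hence $\dim M_0=2n$.

The sum of $\im d_1+\im t_{n-1}$ and the spaces $\Lambda^j\otimes M_j$, $1\le j\le n-1$, is stable under $\g_{\pm1}$. The quotient of $V$ by this submodule is trivial over $\sll_n$, hence over $\g$, and so it is zero. Thus $(d_1,t_{n-1}):M\oplus M\to M_0$ is bijective. Use $d_1$ to identify $\Lambda^0\otimes M$ with $\im d_1$, and $t_{n-1}$ to identify $\Lambda^n\otimes M$ with $\im t_{n-1}$. The relations above then say that $\g_{\pm1}$ act by \eqref{eqVA}.
\end{proof}

\subsection{A family of $W(3)$-modules}
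Let $n=3$. On $\Omega^1=\Lambda\otimes N$ we use $|f\,d\xi_i|=|f|$ and $df=\sum_j(\partial_jf)d\xi_j$. The action is the Lie derivative
\[\ell_D(f\,d\xi_i)=(Df)\,d\xi_i+(-1)^{|D|(|f|+1)}f\,d(D\xi_i).\]
Let $J'$ be the unique $\g_0$-stable complement of $J=d\Lambda$ in $\Omega^1$. The block $J\to J'$ of the operator $\ell_D+\lambda\dv D$ is $\lambda c(D)$, where $c(D)$ is the corresponding block of multiplication by $\dv D$.

Define $Y_\lambda$ by replacing this block by $c(D)$ and multiplying the block $J'\to J$ by $\lambda$. For $\lambda\neq0$ this amounts to rescaling $J'$, so $Y_\lambda\cong T(N\otimes\det^{-\lambda})$. By continuity $Y_0$ is also a module. It is a nonsplit extension with submodule $R$ and quotient $J$.

\begin{lem}\label{lemY}
Every nonsplit extension with submodule $R$ and quotient $J$ is isomorphic to $Y_0$. Moreover, $H^1(\g,Y_\lambda)=0$ for all $\lambda$.
\end{lem}

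\begin{proof}
The simple $\g_0$-constituents of an extension are pairwise nonisomorphic, so it splits uniquely over $\g_0$. Let $\gamma(D):J\to R$ be the off-diagonal block. Each constituent of $R$ has a weight with a coordinate $2$, while $\g_{-1}\otimes J$ has none. So $\gamma(\g_{-1})=0$, and $\gamma(D)$ anticommutes with $\g_{-1}$ for $D\in\g_1$.

Suppose that $\gamma(\g_1)$ annihilates $d\Lambda^1\cong N$. By induction on $k\geq2$, the space $\gamma(\g_1)d\Lambda^k$ lies in $R^{\g_{-1}}=S^2N$ and has $z$-eigenvalue $k+1>2$, so it is zero. Hence $\gamma=0$. Thus $\gamma$ is determined by an element of
\[\Hom_{\g_0}(\g_1\otimes N,S^2N)=\Hom_{\g_0}(\Lambda^2\otimes N,S^2N\otimes N)\cong\C,\]
which proves the first claim.

For $\lambda\neq0$ the second claim is part of Lemma \ref{lemlist}. For $\lambda=0$, represent a class by $x\mapsto xv$ with $v$ in the generalized kernel of $z$. The eigenvalues of $z$ on $(Y_0)_\1$ are $2$ and $4$, so $\g_{\pm1}v=0$.
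\end{proof}

\section{Proof of Theorem \ref{thm3}}

We first determine which cohomology classes of $V_A$ and $Y_\lambda$ contain bijective cocycles. We then show that no other modules occur.

\subsection{The LSSAs $\DD_{A,w}$}\label{secD}
Let $u_1,\dots,u_n$ be the standard basis of $\C^n$, and put $a=\sum\xi_i\otimes u_i\in V_A$.

\begin{prop}\label{propD}
The class of $p_w$ contains a bijective cocycle if and only if $(A,w)$ is nonresonant. In that case $p_w+\ev_a$ is bijective.
\end{prop}

\begin{proof}
Grade $V_A$ by placing $\Lambda^{k+1}\otimes\C^n$ in degree $k$. For even $b$, the map $p_w+\ev_b$ is triangular with respect to the gradings. Its diagonal part is $\ev_{b_0}$, where $b_0$ is the component of $b$ in $N\otimes\C^n$. Bijectivity on $\g_{-1}$ requires $b_0$ to have rank $n$. After a linear change of the $\xi_i$, we may then assume that $b_0=a$. So it suffices to decide when $\ev_a$ is bijective.

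On $\g_{-1}$ it is bijective. On $\g_{n-1}$ it is $D\mapsto\sum(\dv D)\xi_i\otimes u_i$, which is also bijective. Let $0\leq k\leq n-2$, and identify $f\otimes u_i$ with $f\partial_i$. Then $\ev_a(D)=D+(\dv D)X$ on $\g_k$, where $X=\sum A_{ji}\xi_i\partial_j$. The identity $\det(1+ST)=\det(1+TS)$ and \eqref{eqdiv} show that this map has the same determinant as
\[\Lambda^k\to\Lambda^k,\qquad f\mapsto f+\dv(fX)=(1-\tr A)f+Xf.\]
That determinant is $\prod_{|I|=n-k}\big(1-\sum_{i\in I}\lambda_i\big)$.
\end{proof}

For nonresonant $(A,w)$, we define $\DD_{A,w}$ to be the LSSA of $(V_A,\,p_w+\ev_a)$. By Lemmas \ref{lemconj} and \ref{lemH1}, its isomorphism class does not depend on the representative of $w$.

\subsection{The LSSAs $\EE_\lambda$}\label{secE}
Let $n=3$, and put
\[a=d\xi_1+B_0\in Y_\lambda,\qquad B_0=\xi_2\xi_3\,d\xi_2+\xi_3\xi_1\,d\xi_3.\]

\begin{prop}\label{propE}
The module $Y_\lambda$ admits a bijective cocycle if and only if $\lambda\notin\{\frac23,3\}$. In that case $\ev_a$ is bijective.
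\end{prop}

\begin{proof}
By Lemma \ref{lemY} we need only consider evaluation maps. Identify $(Y_\lambda)_\0$ with $N\oplus\End N$ by sending $d\xi_i$ to $\xi_i$ and $(\partial_j\omega)d\xi_i$ to $e_{ij}$. Then $d\omega$ is the identity $I$, and $B_0$ acts by $\xi_1\mapsto\xi_2\mapsto\xi_3\mapsto0$. The elements $X\in\g_0$ and $D_\varphi=\omega\varphi\in\g_2$, with $\varphi\in N^*$, act by
\begin{align*}
X(u,B)&=\big(Xu-\lambda(\tr X)u,\ [X,B]+(1-\lambda)(\tr X)B\big),\\
D_\varphi(u,B)&=\big(0,\ (1-\tfrac\lambda3)\varphi(u)I-(u\otimes\varphi-\tfrac13\varphi(u)I)\big).
\end{align*}

If $\lambda=3$, then $\tr B$ is a semi-invariant. It is nonzero at $(0,I)$, which is annihilated by $\sll_3$. By Lemma \ref{lemsemi} no evaluation map is bijective.

The polynomial $\det(u,Bu,B^2u)$ is invariant under $\sll_3\oplus\g_2$, and its character takes the value $12-18\lambda$ at $z$. For $\lambda=\frac23$ it is a nonconstant invariant of $\g_\0$, so again no evaluation map is bijective.

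Let $\lambda\notin\{\frac23,3\}$, and suppose that $X+D_\varphi$ annihilates $a=(\xi_1,B_0)$. The trace of the second component gives $\varphi(\xi_1)=0$. Multiplying that component by $B_0$ and by $B_0^2$ and taking traces gives $\varphi(\xi_2)=\varphi(\xi_3)=0$. So $Xa=0$. With $t=\tr X$, this gives
\[X\xi_1=\lambda t\xi_1,\qquad X\xi_2=(2\lambda-1)t\xi_2,\qquad X\xi_3=(3\lambda-2)t\xi_3.\]
Hence $t=(6\lambda-3)t$, so $t=0$ and $X=0$.

Now suppose that $\sum c_i\partial_i+D$ annihilates $a$, where $D\in\g_1$. The component in $S^2N\subset J'$, written as a commutative polynomial, is
\[-c_1\xi_3^2+c_2\xi_2\xi_3+c_3(\xi_1\xi_3-\xi_2^2)+\xi_1\dv D=0.\]
Reducing modulo $\xi_1$ shows that all $c_i$ vanish, and then $\dv D=0$. Now $Da=-d(D\xi_1)+\ell_DB_0$, and the two terms have different degrees. The conditions $D\xi_1=0$ and $\dv D=0$ give
\[D=\xi_1\big((r\xi_2+s\xi_3)\partial_2+(t\xi_2-r\xi_3)\partial_3\big)\]
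for some scalars $r,s,t$. Then $\ell_DB_0=\omega(-t\,d\xi_1+r\,d\xi_2+s\,d\xi_3)$, so $D=0$. Thus $\ev_a$ is injective, hence bijective.
\end{proof}

For $\lambda\notin\{\frac23,3\}$, we define $\EE_\lambda$ to be the LSSA of $(Y_\lambda,\ev_a)$.

\subsection{$\g$-modules associated with LSSAs}
Let $n\geq3$, and let $q:\g\to V$ be a bijective cocycle.

\begin{prop}\label{propVA}
If $V$ is of exterior type, then $V\cong V_A$ for some $A$.
\end{prop}

\begin{proof}
We check the hypotheses of Proposition \ref{propext}. A cocycle with values in a trivial module vanishes on $[\g,\g]=\g$. As $q$ is onto, $V$ has no nonzero trivial quotient.

Write $q=p+\ev_b$ with $p(\sll_n)=0$. Then $p$ is $\sll_n$-equivariant, so it vanishes on $\g_{n-2}^\circ\cong S^2N^*$. By Pieri's rule, $S^2N^*\otimes\Lambda^j$ contains an exterior power only for $j=1$, and the projection onto it is then the contraction $S^2N^*\otimes N\to N^*$. So $q|_{\g_{n-2}^\circ}$ factors through contraction with the component $b_1$ of $b$ in the $N$-isotypic part of $V_\0$.

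If $N$ had multiplicity less than $n$ in $V_\0$, some nonzero $\varphi\in N^*$ would contract $b_1$ to zero. Then $q(\varphi^2)=0$, a contradiction.
\end{proof}

\begin{prop}\label{propYl}
If $V$ is not of exterior type, then $n=3$ and $V\cong Y_\lambda$ for some $\lambda$.
\end{prop}

\begin{proof}
Let $L$ be the composition factor $T(M)$, $R$, or $R^*$ from Lemma \ref{lemlist}. We choose a cocycle $p$ cohomologous to $q$. In case (i) of that lemma, take $p=0$. In case (ii), take $p(x)=xv$, where $v$ is $\sll_n$-invariant and lies in the generalized kernel of $z$. In both cases $p(\sll_n)=0$ and $p$ preserves weights.

Decompose $V_\0$ into \emph{components} according to $\sll_n$-type and $z$-eigenvalue. Call a sum $Q$ of components \emph{admissible} if the kernel of the projection $V_\0\to Q$ is $\uu$-stable and contains $p(\g_\0)$. Such a $Q$ is a quotient $\g_\0$-module with two properties.
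\begin{enumerate}
\item[(a)] $\g_\0b=Q$ for some $b\in Q$.
\item[(b)] If $f$ is a nonconstant semi-invariant on $Q$ and $f(b)\neq0$, then no nonzero element of $\sll_n$ annihilates $b$.
\end{enumerate}
Property (a) holds because $q$ is onto, and (b) follows from Lemma \ref{lemsemi}. We will also use that $\uu$ raises $z$-eigenvalues by at least $2$.

\emph{Case I: $L=T(N^*\otimes\det^{-\lambda})$, or $L=R^*$ and $\lambda=1$.} Here $L=\bigoplus_kL_k$ with $L_k\subseteq\g_k$, the action of $D$ is $\ad D+\lambda\dv D$, and $z=k-n\lambda$ on $L_k$.

If $L=R^*$, the other factors are of exterior type and have eigenvalues at least $-n$. In that case $L_{-1},L_0,L_1$ have negative eigenvalues, whereas those of $p(\g_\0)$ are nonnegative. So for either $L$, the lowest eigenvalue on $V$ occurs only on $L_{-1}$, and whichever of $L_0$ and $L_{-1}\oplus L_1$ is even is admissible. Put $h=\xi_2\partial_2-\xi_3\partial_3$.

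On $Q=L_0$, the semi-invariant $\tr b^2$ is nonzero at $b=h$. As $h$ annihilates this point, (b) fails.

On $Q=L_{-1}\oplus L_1$, let $f(\partial,D)$ be the trace of $[\partial,D]^2$ on $N$. The operator $[\partial,D]$ maps $N$ into $N\cap\ker\partial$, so $f$ depends only on its restriction to this subspace. An element $D'\in\g_2$ changes $D$ by $[D',\partial]+\lambda(\dv D')\partial$. It therefore changes $[\partial,D]$ by $\lambda\,\partial(\dv D')\,\partial$, which vanishes on $N\cap\ker\partial$. Thus $f$ is a semi-invariant. The point $(\partial_1,\xi_1h)$ lies in $Q$, since $\dv(\xi_1h)=0$. It is annihilated by $h$, and $f(\partial_1,\xi_1h)=2$. So (b) fails again, and Case I does not occur.

\emph{Case II: $L=T(N\otimes\det^{-\lambda})$ with $\lambda\ne0$, or $L=R$ and $\lambda=0$.} We suppress the twist by $\det^{-\lambda}$. The module $V$ contains $S^2N$ and $H=\Sch_{(2,1)}N$ once each, with eigenvalues $2-n\lambda$ and $3-n\lambda$ and with opposite parities. Let $N'$ be the component of $V_\0$ of type $N$ with eigenvalue $1-n\lambda$. It is either zero or a copy of $N$.

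We claim that whichever of $S^2N$ and $N'\oplus H$ is even is admissible. For $V=T(M)$ this is clear from the eigenvalues. Let $L=R$. Components with eigenvalue at most $0$ come from $J^*$ or from trivial factors, so all coordinates of their weights are at most $0$. The weights of $\g$ have coordinates at most $1$, while $S^2N$ and $H$ each have a weight with a coordinate $2$. So the images of these components under $\uu$ project to zero in $S^2N$ and in $H$, and the same holds for $p(\g_\0)$. The eigenvalue $1$ occurs only if the factors are $R$ and $J$. In that case it is the lowest eigenvalue and occurs only on a copy of $N$. Finally, the eigenvalues of $p(\g_\0)$ are even. This proves the claim.

If $S^2N$ is even, then the discriminant and the point $\sum\xi_i^2$ contradict (b). So $Q=N'\oplus H$ is admissible. By Pieri's rule,
\[\Hom_{\g_0}(\g_2\otimes N,H)=\Hom_{\g_0}(\Lambda^3\otimes N,H\otimes N)\]
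is one-dimensional. Hence there is a scalar $\kappa$ such that $D\in\g_2$ acts on $Q$ by
\[(b_1,b_2)\mapsto\big(0,\ \kappa\pr_H(\dv D\otimes b_1)\big),\]
while $\g_{\geq4}$ acts by zero.

For $r\geq3$, the algebra $\gl_r$ has no open orbit on $\Sch_{(2,1)}\C^r$ or on any twist of it. Indeed, for $r\geq4$ the dimension $r(r^2-1)/3$ exceeds $r^2$, and for $r=3$ the module is the adjoint module of $\sll_3$. So (a) forces $N'\neq0$ and $\kappa\neq0$.

Let $b=(b_1,b_2)$ be as in (a). Then $b_1\neq0$, and the annihilator of $b_1$ in $\g_\0$ maps $b$ onto $H$. Project $H$ to $\Sch_{(2,1)}(N/\C b_1)$. The space $\uu b$ goes to zero, so $\gl_{n-1}$ has an open orbit on this quotient. Therefore $n=3$.

If $V=T(M)$, then $V\cong Y_\lambda$ because $H$ is even. Otherwise the factors are $R$ and $J$, with the same parities as in $Y_0$. Since $\kappa\neq0$, the module $V$ has no submodule isomorphic to $J$. So $V\cong Y_0$ by Lemma \ref{lemY}.
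\end{proof}

\subsection{Isomorphisms}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemmas \ref{lemconj} and \ref{lemaut}, isomorphism classes of LSSAs on $W(n)$ correspond to isomorphism classes of pairs consisting of a module and a cohomology class that contains a bijective cocycle. By Propositions \ref{propVA} and \ref{propYl}, the module is some $V_A$ or, for $n=3$, some $Y_\lambda$. Lemmas \ref{lemH1} and \ref{lemY} list the classes, and Propositions \ref{propD} and \ref{propE} say which of them contain bijective cocycles. This proves (1).

The isomorphisms $V_A\to V_{A'}$ are the maps $1\otimes g$ with $A'=gAg^{-1}$, and such a map takes $p_w$ to $p_{gw}$. The modules $Y_\lambda$ are not of exterior type, and they are distinguished from one another by the lowest eigenvalue $1-3\lambda$ of $z$. This proves (2).

The even part of a right identity is again a right identity. So a right identity exists exactly when the cohomology class is zero, which proves (3).
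\end{proof}

\begin{rem}
For odd $n$, the pair $(I_n,w)$ is nonresonant for every $w\in\C^n$. So, in contrast with Theorem \ref{thm1}, each $W(n)$ with $n\geq 3$ odd admits an LSSA without a right identity.
\end{rem}

\end{document}
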